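\documentclass[oneside,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{Lemma}           {Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}  [Lemma]{Theorem}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title{Involutions, symmetric elements and projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a finite group $G$ act by conjugation on the set $\Omega$ of solutions
of $t^2=1$ in $G$, and let $k$ be algebraically closed of characteristic $2$.
J. Murray proved that the projective indecomposable summands of $k\Omega$
are exactly the irreducible modules in the real $2$-blocks of defect zero,
each occurring once. A short elementary proof is given. It rests on one
identity, which expresses the action of $kG$ on $k\Omega$ through the
multiplication of $kG$.
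\end{abstract}
\maketitle

Let $k$ be an algebraically closed field of characteristic $2$, let $G$ be a
finite group, and make $G$ act on $\Omega:=\{t\in G\mid t^2=1\}$ by
conjugation. An indecomposable direct summand of a module will be called a
component. J. Murray \cite{Murray} showed that the projective components of
the permutation module $k\Omega$ are the self-dual projective irreducible
$kG$-modules, and that none is repeated. That all these modules occur was
already known to G. R. Robinson \cite{Robinson}. The purpose of this note is
to prove the whole result, over $k$ and over a valuation ring, by a direct
calculation in the group algebra. The full statement is Theorem \ref{T:main}.

As an indication of how the theorem is used, we recall the argument that
Murray applies to strongly embedded subgroups:

\begin{Corollary}
Let $t\in\Omega$ and $C_G(t)\leq H\leq G$. Then every projective component of
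$k_H{\uparrow^G}$ is irreducible, self-dual and of multiplicity $1$.
\begin{proof}
A projective direct summand of $k_H{\uparrow^G}$ is a quotient of
$(k_{C_G(t)}){\uparrow^G}$, and hence a direct summand of it.
Apply Theorem \ref{T:main}.
\end{proof}
\end{Corollary}

The proof in \cite{Murray} treats the blocks of $G$ as modules for
$G\wr C_2$ and determines their vertices. It calls on Green's
indecomposability theorem, the Green correspondence, the Burry--Carlson--Puig
theorem and the Brauer correspondence. The wreath product method is taken
further in \cite{MurrayStrong}, where it is shown, among other things, that
only real blocks contribute to $k\Omega$. We are not aware of an earlier
elementary proof of the full theorem. Ours uses none of these tools, and no
character theory. Irreducibility comes from one element of the Jacobson
radical, and multiplicity $1$ comes from the fact that an $n\times n$ matrix
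has $n$ diagonal entries.

Several of the ingredients have a history. For any ring with involution, the
symmetric elements modulo the elements $y+\bar y$ form a module under
$x\mapsto ax\bar a$. This Tate cohomology module is standard in algebraic
$L$-theory; see for instance \cite{BanaglRanicki}. Lemma \ref{L:identity}
says that for $kG$ it is $k\Omega$, up to a Frobenius twist. The link between
involutions and invariant forms on $kG$ was exploited by R. Gow and
W. Willems \cite{GowWillems}, and the description of symmetric forms modulo
symplectic forms as a Frobenius twist is recalled in \cite[\S1]{MurrayKOW}.
Finally, Murray remarks in \cite{Murray} that his proof could be shortened by
recognizing the Green correspondent of a real block of defect zero as a
Frobenius conjugate of its irreducible module. Lemma \ref{L:multiplicity} is
an elementary counterpart of that remark. What removes the need for vertices
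altogether is Lemma \ref{L:irreducible}.

We work with finitely generated right modules. For $a=\sum_{g\in G}a_gg$ in
$kG$, put
$$
a^o:=\sum_{g\in G}a_gg^{-1},\qquad
a^\Fr:=\sum_{g\in G}a_g^2\,g,\qquad
\pi(a):=\sum_{t\in\Omega}a_tt.
$$
The first map is a $k$-algebra anti-automorphism of $kG$, the second is a
semilinear ring automorphism, and the two commute. Each of them permutes the
blocks of $kG$ and preserves the radical $J:=J(kG)$. To distinguish it from
multiplication in $kG$, the action on $k\Omega$ is written with a dot:
$w\cdot a:=\sum_ga_g\,g^{-1}wg$.

A block $B$ of $kG$ is \emph{real} if $B^o=B$, and has \emph{defect zero} if
it is a simple algebra, that is, a full matrix algebra over $k$. We use the
textbook fact that an irreducible $kG$-module is projective if and only if
its block has defect zero; see \cite{Alperin} or \cite{NagaoTsushima}. Such a
module is the only indecomposable module in its block $B$, and its dual lies
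in $B^o$. So it is self-dual if and only if $B$ is real.

If $A$ is $kG$, or a real block of $kG$, we set
$$
\Sym(A):=\{x\in A\mid x^o=x\},\qquad \Alt(A):=\{y+y^o\mid y\in A\}.
$$
The elements $g+g^{-1}$ with $g\notin\Omega$ span $\Alt(kG)$. Hence
\begin{equation}\label{E:split}
\Sym(kG)=k\Omega\oplus\Alt(kG),
\end{equation}
and $\pi$ restricts to the projection onto the first summand. Here is the
identity on which everything depends.

\begin{Lemma}\label{L:identity}
If $x\in\Sym(kG)$ and $a\in kG$, then $\pi(x)\cdot a^\Fr=\pi(a^oxa)$.
\begin{proof}
We have $\pi(a^oxa)=\sum_{g,h}a_ga_h\,\pi(g^{-1}xh)$. Now
$(g^{-1}xh)^o=h^{-1}xg$, and $\pi(y^o)=\pi(y)$ for all $y\in kG$. So for
$g\ne h$ the terms indexed by $(g,h)$ and $(h,g)$ are equal, and cancel.
As $\pi$ commutes with conjugation, what remains is
$\sum_ga_g^2\,g^{-1}\pi(x)g$.
\end{proof}
\end{Lemma}

We apply this twice. The first time, $a$ lies in the radical.

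\begin{Lemma}\label{L:irreducible}
Every projective component of $k\Omega$ is irreducible.
\begin{proof}
Let $e$ be a primitive idempotent such that $ekG$ is not irreducible.
Then $eJ\ne0$. Choose $z\ne0$ in the last nonzero term of the series
$eJ\supseteq eJ^2\supseteq\cdots$. Thus $z\in J$, $ez=z$ and $zJ=0$.
We also have $Jz=0$. For if $j\in J$ and $g\in G$, the coefficient of $g$ in
$jz$ is $(g^{-1}jz)_1=(zg^{-1}j)_1=0$.

Write $z=a^\Fr$. As $\Fr$ is a ring automorphism, $a\in J$ and $Ja=0$.
So $a^ota\in Ja=0$ for each $t\in\Omega$, and Lemma \ref{L:identity} gives
$t\cdot z=0$. Thus $z$ annihilates $k\Omega$. It does not annihilate $ekG$,
since $ez=z$. So $ekG$ is not isomorphic to a submodule of $k\Omega$.
\end{proof}
\end{Lemma}

The second time, $a$ is a block idempotent. The last paragraph of the next
proof is the usual analysis of an involution on a matrix algebra; compare
\cite[\S2]{KMRT}.

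\begin{Lemma}\label{L:multiplicity}
Let $P$ be a projective irreducible $kG$-module. Then the multiplicity $m$ of
$P$ as a component of $k\Omega$ is $1$ if $P$ is self-dual, and $0$ otherwise.
\begin{proof}
Set $n:=\dim P$, and write the block of $P$ as $B^\Fr$, where $B$ is a block
with identity element $b$. Like $B^\Fr$, the algebra $B$ is simple of
dimension $n^2$, and is real exactly when $P$ is self-dual. Now
$k\Omega\cdot b^\Fr$ is a direct sum of $m$ copies of $P$. So by
\eqref{E:split} and Lemma \ref{L:identity},
$$
mn=\dim(k\Omega\cdot b^\Fr)=\dim\pi\bigl(b^o\Sym(kG)\,b\bigr).
$$
If $B$ is not real, then $b^o$ and $b$ are orthogonal central idempotents,
and $m=0$.

Let $B$ be real. Then $b^o\Sym(kG)\,b=\Sym(B)$. By \eqref{E:split}, the kernel
of $\pi$ on this space is $B\cap\Alt(kG)$. This equals $\Alt(B)$, because
$y+y^o\in B$ implies that $y+y^o=by+(by)^o$. Therefore
$$
mn=\dim\bigl(\Sym(B)/\Alt(B)\bigr).
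$$

Identify $B$ with the algebra of $n\times n$ matrices, and let $T$ denote
transposition. By the Skolem--Noether theorem there is an invertible $u\in B$
with $x^o=u^{-1}x^Tu$ for all $x\in B$. Since $x^{oo}=x$, the matrix
$u^{-1}u^T$ is central; say $u^T=\lambda u$. Transposing again gives
$\lambda^2=1$, whence $\lambda=1$. It follows that $ux^o=(ux)^T$.
So $x\mapsto ux$ carries $\Sym(B)$ onto the symmetric matrices, and $\Alt(B)$
onto the matrices $y+y^T$, which are the symmetric matrices with zero
diagonal. The quotient has dimension $n$, and so $m=1$.
\end{proof}
\end{Lemma}

These two lemmas determine the projective components of $k\Omega$. The passage
to characteristic $0$ is routine. Let $R$ be any complete discrete valuation
ring with residue field $k$ and with field of fractions $K$ of characteristic
$0$. For an $RG$-lattice $L$, put $\overline L:=L/LJ(R)$, and call $L$
irreducible if $K\otimes_RL$ is an irreducible $KG$-module. Recall from
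\cite{NagaoTsushima} that the Krull--Schmidt theorem holds for $RG$-lattices,
and that reduction modulo $J(R)$ matches the blocks, and the isomorphism
types of projective indecomposable modules, of $RG$ bijectively with those of
$kG$. A block of $RG$ is real, or has defect zero, precisely when its
reduction is real, or has defect zero. We also need a well-known lifting
property:

\begin{Lemma}\label{L:lift}
Let $L$ and $Q$ be $RG$-lattices, with $Q$ projective. Then $Q$ is isomorphic
to a direct summand of $L$ if and only if $\overline Q$ is isomorphic to a
direct summand of $\overline L$.
\begin{proof}
One direction is clear. For the other, take homomorphisms
$\overline Q\to\overline L\to\overline Q$ whose composite is the identity.
The first lifts to $Q\to L$, as $Q$ is projective. The dual of the second
lifts to $Q^*\to L^*$, as $Q^*$ is projective; so the second lifts to
$L\to Q$. By Nakayama's lemma, the composite $Q\to L\to Q$ is an automorphism.
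\end{proof}
\end{Lemma}

We now assemble the main theorem of \cite{Murray}.

\begin{Theorem}\label{T:main}
Let ${\mathcal O}$ be $k$ or $R$, and let $P$ be a projective indecomposable
${\mathcal O}G$-module.
\newline
(i) If $P$ is a component of $({\mathcal O}_{C_G(t)}){\uparrow^G}$, where
$t\in\Omega$, then it has multiplicity $1$ there, it is irreducible and
self-dual, and its block is real and of defect zero.
\newline
(ii) If the block of $P$ is real and of defect zero, then the elements
$s\in\Omega$ for which $P$ is a component of
$({\mathcal O}_{C_G(s)}){\uparrow^G}$ form exactly one conjugacy class of $G$.
\begin{proof}
We claim that $P$ has multiplicity $1$ in ${\mathcal O}\Omega$ if its block is
real and of defect zero, and multiplicity $0$ otherwise. For ${\mathcal O}=k$
this is the content of Lemmas \ref{L:irreducible} and \ref{L:multiplicity}.
For ${\mathcal O}=R$, apply Lemma \ref{L:lift} to direct sums of copies of $P$.
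This shows that $P$ has the same multiplicity in $R\Omega$ as $\overline P$
has in $k\Omega$, and the claim follows.

Suppose that the block of $P$ is real and of defect zero. If ${\mathcal O}=k$,
we have already noted that $P$ is irreducible and self-dual. If
${\mathcal O}=R$, then $\overline P$ has these properties. So $P^*$ and $P$
are projective indecomposable modules with isomorphic reductions, whence
$P^*\cong P$. Also $P$ is irreducible, because a proper nonzero submodule of
$K\otimes_RP$ would meet $P$ in a pure sublattice, which would reduce to a
proper nonzero submodule of $\overline P$.

Finally, ${\mathcal O}\Omega\cong\bigoplus_t({\mathcal O}_{C_G(t)}){\uparrow^G}$,
where $t$ runs over representatives of the conjugacy classes contained in
$\Omega$. Both (i) and (ii) are now consequences of the claim and the
Krull--Schmidt theorem.
\end{proof}
\end{Theorem}

In particular we recover the bijection of \cite{Murray}:

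\begin{Corollary}
Sending a module to its block maps the projective components of
${\mathcal O}\Omega$ bijectively onto the real $2$-blocks of $G$ of defect
zero.
\end{Corollary}

We end with an application of Lemma \ref{L:identity} that also constrains the
nonprojective components. In each block, the Loewy length of $k\Omega$ is at
most half that of the block, rounded up.

\begin{Corollary}
Let $B$ be a block of $kG$, and let $r\geq1$ be such that $J(B)^{2r}=0$.
Then $J(B)^r$ annihilates $k\Omega$.
\begin{proof}
Write $B=A^\Fr$. Then $J(A)^{2r}=0$, and each element of $J(B)^r$ has the form
$a^\Fr$ with $a\in J(A)^r$. Let $t\in\Omega$. If $A$ is real then
$a^ota\in J(A)^{2r}=0$, and if not then $a^ota\in A^oA=0$. In both cases
$t\cdot a^\Fr=0$, by Lemma \ref{L:identity}.
\end{proof}
\end{Corollary}

\end{document}
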